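\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{mathtools, amsthm, amssymb, esint, bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tTr}{\widetilde{\mathrm{Tr}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\nn}[1]{\|#1\|_{\gS_{1,1}\cap Y}}

\title{The Fermi level of periodic Dirac--Fock minimizers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
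Catto and Meng \cite{CM} proved that a minimizer of the Dirac--Fock model of crystals either leaves its Fermi level empty or fills it, provided that the speed of light $c$ is large compared with the charges and that $\alpha/c$ is below a critical value, $\alpha>0$ being the coupling constant. We give a short proof of this theorem. It requires only one explicit inequality between the parameters, which follows from their hypotheses and involves no critical value.

As in the work of Ghimenti and Lewin \cite{GL}, we move charge between two balls of radius $\lambda$ in the Brillouin zone. This gains an exchange energy of order $\lambda^4$. We then restore the nonlinear constraint by Banach's fixed point theorem, at a cost $O(\lambda^{9/2})$.
\end{abstract}

\section{Introduction}
This paper deals with the occupation of the Fermi level in the ground state of a relativistic crystal.

In the Hartree--Fock (HF) theory of molecules, minimizing density matrices are projectors \cite{Lieb} and have no unfilled shell \cite{BLLS}. For the periodic HF model of Catto, Le Bris and Lions \cite{CLL}, Ghimenti and Lewin \cite{GL} showed that the Fermi level is empty or full. Their argument exploits the singularity $|\xi-\xi'|^{-2}$ of the exchange term in the quasi-momenta: if the level were partly filled, a transfer of charge between two small balls of the Brillouin zone would lower the energy.

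In the Dirac--Fock (DF) model, a density matrix has to live in the positive spectral subspace of its own mean-field operator, and a transfer of charge violates this constraint. S\'er\'e \cite{Sere} constructed a retraction onto the constraint set and used it to obtain ground states of molecules. Catto, Meng, Paturel and S\'er\'e \cite{CMPS} extended the existence theory to crystals. Meng \cite{Meng} showed that the retraction affects the energy only at second order, and deduced that molecular shells are filled in the weak coupling and non-relativistic regimes.

Catto and Meng \cite{CM} combined these ideas to carry the theorem of Ghimenti and Lewin over to the periodic DF model; theirs is the only earlier proof that we know. They pass to a penalized problem, rebuild the retraction in a new norm, expand the retracted functional to second order, and prove H\"older continuity of the Bloch eigenfunctions. Their bound on the remainder has the same order as the gain in exchange energy. They must therefore track the dependence of all constants on $\alpha$ and $c$, and take $\alpha/c$ small.

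Our proof keeps the transfer of charge of \cite{GL} and needs none of these steps. It rests on three observations.
\begin{enumerate}
\item The cost of the constraint is controlled by the square of the $L^2$ norm in $\xi$ of the perturbing potential. By Young's inequality, this is of \emph{lower order} than the gain, so the size of the constants is irrelevant.
\item A trial state is obtained from an unconstrained state $g$ by solving $\gamma=P_\gamma^+gP_\gamma^+$, where $P^+_\gamma$ is the positive spectral projector. This is S\'er\'e's iteration with the middle factor frozen, which makes it a global contraction in a norm without derivatives. (A different contraction was used in \cite{HS} to solve the atomic DF equations.)
\item No eigenfunction needs to be followed in $\xi$. It is enough to cut off the occupied and the vacant parts of the Fermi level near two Lebesgue points.
\end{enumerate}

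\section{The periodic DF model and main result}
We work in the setting of \cite{CM,CMPS}. Nuclei of charge $z\geq0$ occupy the lattice $\ell\mathbb Z^3$, there are $q\geq1$ electrons per cell, $\alpha>0$ and $c\geq 1$. The unit cell is $Q_\ell=(-\frac\ell2,\frac\ell2]^3$. The Brillouin zone $Q_\ell^*=[-\frac\pi\ell,\frac\pi\ell)^3$ is regarded as a torus, and $\|\cdot\|_p$ is the $L^p$ norm for its normalized measure $\fint_{Q_\ell^*}d\xi$. Statements about fibers hold for almost every $\xi$.

\subsection{Functional framework}
We use the Floquet decomposition $L^2(\mathbb R^3;\mathbb C^4)=\fint^\oplus_{Q_\ell^*}L^2_\xi\,d\xi$. Here $L^2_\xi$ consists of the spinors $\psi$ for which $e^{-i\xi\cdot x}\psi$ is periodic, with the norm $\|\cdot\|$ of $L^2(Q_\ell)$. The free Dirac operator $\D=-ic\sum_{k=1}^3\alpha_k\partial_k+c^2\beta$ satisfies $\D^2=c^4-c^2\Delta$. Its fibers $\D_\xi$ have domain $H^1_\xi=L^2_\xi\cap H^1_{\rm loc}$, and
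\[
\|\psi\|_{H^1_\xi}:=\|(1-\Delta_\xi)^{1/2}\psi\|\leq c^{-1}\|\D_\xi\psi\|.
\]
Let $Y$ be the space of bounded operators $h=\fint^\oplus_{Q_\ell^*}h_\xi\,d\xi$, with the operator norm. Writing $\gS_1$ and $\gS_2$ for the trace and Hilbert--Schmidt classes, we define the spaces $\gS_{1,p}$ and $X$, and the trace per cell, by
\[
\|h\|_{\gS_{1,p}}=\big\|\,\|h_\xi\|_{\gS_1}\big\|_p,\qquad
\|h\|_X=\big\||\D|^{1/2}h|\D|^{1/2}\big\|_{\gS_{1,1}},\qquad
\tTr\,h=\fint_{Q_\ell^*}\Tr\,h_\xi\,d\xi .
\]
We set $\nn{h}=\max\{\|h\|_{\gS_{1,1}},\|h\|_Y\}$. The density of $h\in\gS_{1,1}$ is $\rho_h(x)=\fint_{Q_\ell^*}\Tr_{\mathbb C^4}h_\xi(x,x)\,d\xi$.

\subsection{The DF energy and its minimizers}
With $p$ running over $\frac{2\pi}\ell\mathbb Z^3$, the Coulomb and exchange kernels are
\begin{equation}\label{eq:GW}
G_\ell(x)=\frac{4\pi}{\ell^3}\sum_{p\neq0}\frac{e^{ip\cdot x}}{|p|^2},\qquad
W_\ell^\infty(\eta,x)=\frac{4\pi}{\ell^3}\sum_{p}\frac{e^{i(p-\eta)\cdot x}}{|p-\eta|^2}.
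\end{equation}
A self-adjoint $h\in\gS_{1,1}\cap Y$ generates the potential $V_h$, whose fibers are the symmetric operators
\[
(V_{h,\xi}\psi)(x)=(\rho_h*G_\ell)(x)\psi(x)-\fint_{Q_\ell^*}d\eta\int_{Q_\ell}W^\infty_\ell(\eta,x-y)\,h_{\xi+\eta}(x,y)\,\psi(y)\,dy
\]
on $H^1_\xi$. We denote by $C_G$ and $C_{EE}$ any constants, depending only on $\ell$, such that
\begin{equation}\label{eq:hardy}
\|G_\ell\psi\|\leq C_G\|\psi\|_{H^1_\xi},\qquad
\|V_{h,\xi}\psi\|\leq C_{EE}\nn{h}\|\psi\|_{H^1_\xi}.
\end{equation}
These Hardy-type inequalities come from \cite[Section 4]{CMPS}, and they hold with the constants named $C_G$ and $C_{EE}$ in \cite{CM}. The existence of such constants is also shown in Appendix \ref{app:V}.

For self-adjoint $\gamma\in X\cap Y$, the DF energy and the mean-field operator are
\[
\E(\gamma)=\tTr[(\D-zG_\ell)\gamma]+\frac\alpha2\tTr[V_\gamma\gamma],\qquad \D_\gamma=\D-zG_\ell+\alpha V_\gamma,
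\]
the traces being taken in the form sense. The bilinear form $\tTr[V_hh']$ is symmetric, and it is continuous on $X\cap Y$ \cite[Section 2.2]{CMPS}. Thus
\begin{equation}\label{eq:quad}
\E(\gamma+h)=\E(\gamma)+\tTr[\D_\gamma h]+\frac\alpha2\tTr[V_hh].
\end{equation}
Let $P_\gamma^+=\one_{(0,\infty)}(\D_\gamma)$. The ground-state energy is\footnote{This is the definition of \cite{CMPS}, and the one used in \cite{CM}, where the superscript $+$ is missing from the displayed formula.}
\[
I_q=\inf_{\gamma\in\Gamma_q^+}\E(\gamma),\qquad
\Gamma_q^+=\big\{\gamma\in X\cap Y\ \big|\ 0\leq\gamma\leq1,\ \tTr\,\gamma=q,\ \gamma=P^+_\gamma\gamma P^+_\gamma\big\}.
\]
Under smallness conditions on the charges, it is proved in \cite[Theorem 2.6]{CMPS} that $I_q$ has a minimizer $\gamma_*$ and that, for some $\nu\geq0$,
\begin{equation}\label{eq:scf}
\gamma_*=\one_{[0,\nu)}(\D_{\gamma_*})+\delta,\qquad 0\leq\delta\leq\one_{\{\nu\}}(\D_{\gamma_*}).
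\end{equation}
As in \cite{CM}, this equation is the starting point, and the problem is to determine $\delta$.

\subsection{Main result}
\begin{assumption}\label{ass}
The parameters satisfy $C_Gz+2\alpha C_{EE}\,q<c$.
\end{assumption}

\begin{theorem}[The last shell is empty or full]\label{th:main}
Let Assumption \ref{ass} hold, and let $\gamma_*$ be any minimizer of $I_q$. Then, in \eqref{eq:scf}, either $\delta=0$ or $\delta=\one_{\{\nu\}}(\D_{\gamma_*})$. In particular, $\gamma_*$ is a projector.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.5]{CM}. Besides the conditions for existence, that theorem assumes $q\in\mathbb N^+$, $0<\alpha\leq1$ and
\[
c\geq2(C_Gz+C_{EE}q),\qquad \alpha\leq 4\pi c/C_{\rm cri}(q,z).
\]
If $z>0$, the first inequality already implies Assumption \ref{ass}, so the second can be dropped. If $z=0$, the second implies it, because the constant $C_{\rm cri}(q,z)$ chosen in \cite[Lemma 4.7]{CM} is at least $16\pi C_{EE}q$.
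\end{remark}

\begin{remark}
Equation \eqref{eq:scf} is imported from \cite{CMPS} in \cite{CM}. For completeness, we check in Appendix \ref{app:scf} that it holds for every minimizer under Assumption \ref{ass} alone. A reader who grants \eqref{eq:scf} may skip that appendix.
\end{remark}

\textit{Organisation of the paper:} Section \ref{sec:tools} states the estimates on trial states, and Section \ref{sec:shell} derives Theorem \ref{th:main} from them. They are proved in Sections \ref{sec:fix} and \ref{sec:energy} and in Appendix \ref{app:V}.

\section{Trial states and their energy}\label{sec:tools}
From now on, the parameters are fixed and satisfy Assumption \ref{ass}. The constants $C$ may depend on them and on $\gamma_*$, but not on $\xi$ or on the perturbation $h$. We measure potentials by the function
\[
v_h(\xi):=\big\|V_{h,\xi}|\D_\xi|^{-1}\big\|,\qquad\text{which by \eqref{eq:hardy} satisfies}
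\]
\begin{equation}\label{eq:vinfty}
\|v_h\|_\infty\leq c^{-1}C_{EE}\nn{h}.
\end{equation}
The first lemma isolates the term $p=0$ of $W^\infty_\ell$.

\begin{lemma}\label{lem:V}
For self-adjoint $h\in\gS_{1,1}\cap Y$,
\begin{equation}\label{eq:split}
V_{h,\xi}=R_{h,\xi}-\frac{4\pi}{\ell^3}\fint_{Q_\ell^*}e^{-i\eta\cdot x}h_{\xi+\eta}\,e^{i\eta\cdot x}\,\frac{d\eta}{|\eta|^2},
\qquad \|R_{h,\xi}\psi\|\leq C\|h\|_{\gS_{1,1}}\|\psi\|_{H^1_\xi}.
\end{equation}
\end{lemma}
The proof is in Appendix \ref{app:V}. Since $|\eta|$ is bounded on $Q_\ell^*$, the lemma gives
\begin{equation}\label{eq:conv}
v_h(\xi)\leq C\fint_{Q_\ell^*}\frac{\|h_{\xi+\eta}\|_{\gS_1}}{|\eta|^2}\,d\eta .
\end{equation}
As $|\eta|^{-2}\in L^{4/3}(Q_\ell^*)$, Young's convolution inequality yields
\begin{equation}\label{eq:young}
\|v_h\|_2\leq C\|h\|_{\gS_{1,4/3}},\qquad \|v_h\|_4\leq C\|h\|_{\gS_{1,2}},\qquad \|v_h\|_\infty\leq C\|h\|_{\gS_{1,4}}.
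\end{equation}

By Assumption \ref{ass}, we can fix $\bar q>q$ with $C_Gz+2\alpha C_{EE}\bar q<c$. We put
\[
\kappa:=\frac{C_Gz+\alpha C_{EE}\bar q}{c}<1,\qquad L:=\frac{\alpha C_{EE}\bar q}{c(1-\kappa)}<1,
\]
\[
\K:=\{\gamma\in\gS_{1,1}\cap Y\mid 0\leq\gamma\leq1,\ \tTr\,\gamma\leq\bar q\}.
\]
The set $\K$ is closed in $\gS_{1,1}\cap Y$, and its elements have norm at most $\bar q$. For $\gamma\in\K$, \eqref{eq:hardy} gives $\|(\D_{\gamma,\xi}-\D_\xi)\psi\|\leq\kappa\|\D_\xi\psi\|$. Hence $\D_{\gamma,\xi}$ is self-adjoint on $H^1_\xi$ and invertible, with
\begin{equation}\label{eq:equiv}
(1-\kappa)\|\D_\xi\psi\|\leq\|\D_{\gamma,\xi}\psi\|\leq(1+\kappa)\|\D_\xi\psi\|.
\end{equation}

\begin{lemma}\label{lem:fix}
For every $g\in\K$, the map $\Phi_g(\gamma):=P_\gamma^+gP_\gamma^+$ is a contraction of $\K$ for the norm of $\gS_{1,1}\cap Y$. Its fixed point $\Theta(g)$ is a Lipschitz function of $g$ in this norm.
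\end{lemma}
This is proved in Section \ref{sec:fix}. Clearly $\gamma=\Theta(g)$ satisfies $\gamma=P^+_\gamma\gamma P^+_\gamma$ and $\tTr\,\gamma\leq\tTr\,g$.

Now let $\gamma_*\in\Gamma_q^+$ solve \eqref{eq:scf}, and write
\[
\Pi:=\one_{\{\nu\}}(\D_{\gamma_*}),\qquad F:=\one_{[0,\nu]}(\D_{\gamma_*}).
\]
Then
\begin{equation}\label{eq:rank}
\|\D_\xi F_\xi\|\leq\frac{\nu}{1-\kappa},\qquad \operatorname{Rank}F_\xi\leq C.
\end{equation}
The first bound follows from \eqref{eq:equiv}. It implies the second by the min-max principle, since the number of eigenvalues of $\D_\xi^2=c^4-c^2\Delta_\xi$ below a given level is bounded uniformly in $\xi$.

We call $h\in Y$ \emph{admissible} if $0\leq\delta+h\leq\Pi$ and $\tTr\,h\leq\bar q-q$. In that case $\gamma_*+h\in\K$. The key estimate, proved in Section \ref{sec:energy}, is the following.

\begin{proposition}[Second-order bound]\label{prop:energy}
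For every admissible $h$, the state $\gamma=\Theta(\gamma_*+h)$ belongs to $X$, and
\begin{align}
\tTr\,\gamma&\geq q+\tTr\,h-C\|v_h\|_2^2,\label{eq:charge}\\
\E(\gamma)&\leq\E(\gamma_*)+\nu\,(\tTr\,\gamma-q)+\frac\alpha2\tTr[V_hh]+C\|v_h\|_2^2.\label{eq:energy}
\end{align}
\end{proposition}

\section{Filling of the last shell}\label{sec:shell}
\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the non-negative operators $a^+:=\Pi-\delta$ and $a^-:=\delta$ are both non-zero. For a periodic operator $a$, let $\widetilde a_\xi:=e^{-i\xi\cdot x}a_\xi e^{i\xi\cdot x}$, which acts on the fixed space $L^2_0$.

\medskip
\textbf{The perturbation.} By \eqref{eq:rank}, the maps $\xi\mapsto\widetilde a^\pm_\xi$ are bounded and measurable with values in the separable Hilbert space $\gS_2(L^2_0)$. Each is non-zero on a set of positive measure. So we can choose two distinct interior points $\xi^+,\xi^-$ of $Q_\ell^*$ such that $\xi^\pm$ is a Lebesgue point of $\widetilde a^\pm$ at which this map does not vanish. Let $B^\pm$ be the ball with center $\xi^\pm$ and small radius $\lambda$, and define
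\[
h^\pm_\xi:=\one_{B^\pm}(\xi)\,a^\pm_\xi,\qquad h^s:=s\,h^+-(1-s)\,h^-\quad(0\leq s\leq1).
\]
Below, constants do not depend on $\lambda$ or $s$. By the choice of $\xi^\pm$, there is $m>0$ such that, for small $\lambda$,
\begin{equation}\label{eq:leb}
\tTr\,h^\pm\geq\Big\|\fint_{Q_\ell^*}\widetilde h^\pm_\xi\,d\xi\Big\|_{\gS_2}\geq m\lambda^3.
\end{equation}
By \eqref{eq:rank},
\begin{equation}\label{eq:size}
\|h^\pm_\xi\|_{\gS_1}+\big\||\D_\xi|h^\pm_\xi\big\|_{\gS_1}\leq C\,\one_{B^\pm}(\xi).
\end{equation}
Since $-\delta\leq h^s\leq\Pi-\delta$ and $\tTr\,h^s\leq C\lambda^3$, every $h^s$ is admissible for small $\lambda$. The first inequality in \eqref{eq:young} gives
\begin{equation}\label{eq:cost}
\|v_{h^s}\|_2^2\leq C(\lambda^3)^{3/2}=C\lambda^{9/2}.
\end{equation}

\textbf{The gain in exchange energy.} We have $\Tr[\widetilde h^\pm_{\xi'}\widetilde h^\pm_\xi]\geq0$, and $|\xi-\xi'|\leq2\lambda$ for $\xi,\xi'\in B^\pm$. Therefore \eqref{eq:split}, \eqref{eq:size} and \eqref{eq:leb} imply
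\begin{align*}
\tTr[V_{h^\pm}h^\pm]
&\leq C\lambda^6-\frac{4\pi}{\ell^3}\fint_{Q_\ell^*}\fint_{Q_\ell^*}\frac{\Tr[\widetilde h^\pm_{\xi'}\widetilde h^\pm_\xi]}{|\xi-\xi'|^2}\,d\xi\,d\xi'\\
&\leq C\lambda^6-\frac{\pi}{\ell^3\lambda^2}\Big\|\fint_{Q_\ell^*}\widetilde h^\pm_\xi\,d\xi\Big\|_{\gS_2}^2
\leq C\lambda^6-\frac{\pi m^2}{\ell^3}\lambda^4.
\end{align*}
The distance between the two balls on the torus stays bounded below as $\lambda\to0$. By \eqref{eq:conv}, $v_{h^+}\leq C\lambda^3$ on $B^-$, whence $|\tTr[V_{h^+}h^-]|\leq C\lambda^6$. As $s^2+(1-s)^2\geq\frac12$, we obtain
\begin{equation}\label{eq:gain}
\tTr[V_{h^s}h^s]\leq C\lambda^6-\frac{\pi m^2}{2\ell^3}\lambda^4.
\end{equation}

\textbf{Conclusion.} By Lemma \ref{lem:fix}, the trace per cell of $\gamma^s:=\Theta(\gamma_*+h^s)$ is continuous in $s$. At $s=0$ it is at most $q-\tTr\,h^-<q$. At $s=1$ it is at least $q+m\lambda^3-C\lambda^{9/2}>q$ for small $\lambda$, by \eqref{eq:charge}, \eqref{eq:leb} and \eqref{eq:cost}. Hence it equals $q$ for some $s$, and then $\gamma^s\in\Gamma_q^+$. The minimality of $\gamma_*$, together with \eqref{eq:energy}, \eqref{eq:cost} and \eqref{eq:gain}, gives
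\[
0\leq\E(\gamma^s)-\E(\gamma_*)\leq-\frac{\alpha\pi m^2}{4\ell^3}\lambda^4+C\lambda^{9/2}.
\]
Since $\alpha>0$, this is false for small $\lambda$.
\end{proof}

\section{Existence of the trial states}\label{sec:fix}
\begin{proof}[Proof of Lemma \ref{lem:fix}]
We first show, by the usual resolvent argument (compare \cite{Sere,CMPS}), that
\begin{equation}\label{eq:PP}
\|P^+_{\gamma,\xi}-P^+_{\gamma',\xi}\|\leq\frac{\alpha}{2(1-\kappa)}\,v_{\gamma-\gamma'}(\xi)\qquad\text{for }\gamma,\gamma'\in\K.
\end{equation}
Put $D_1=\D_{\gamma,\xi}$, $D_2=\D_{\gamma',\xi}$, $A=D_1-D_2=\alpha V_{\gamma-\gamma',\xi}$ and $b=\frac\alpha{1-\kappa}v_{\gamma-\gamma'}(\xi)$. The operator $A$ is symmetric, and $\|A\psi\|\leq b\|D_j\psi\|$ for $j=1,2$ by \eqref{eq:equiv}. By the Heinz--Kato inequality \cite{Kato}, these two bounds imply
\[
|\langle\phi,A\psi\rangle|\leq b\,\big\||D_1|^{1/2}\phi\big\|\,\big\||D_2|^{1/2}\psi\big\|\qquad\text{for }\phi,\psi\in H^1_\xi.
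\]
The formula $\operatorname{sgn}D_j=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(D_j-i\tau)^{-1}d\tau$ and the resolvent identity give
\begin{equation}\label{eq:res}
\langle\phi,(P^+_{\gamma,\xi}-P^+_{\gamma',\xi})\psi\rangle=-\frac1{2\pi}\int_{\mathbb R}\big\langle(D_1+i\tau)^{-1}\phi,\,A(D_2-i\tau)^{-1}\psi\big\rangle\,d\tau .
\end{equation}
By the spectral theorem, $\int_{\mathbb R}\||D_j|^{1/2}(D_j\pm i\tau)^{-1}\psi\|^2d\tau=\pi\|\psi\|^2$. The Cauchy--Schwarz inequality thus bounds the modulus of \eqref{eq:res} by $\frac b2\|\phi\|\|\psi\|$, which is \eqref{eq:PP}.

The map $\Phi_g$ sends $\K$ into $\K$, and
\[
\Phi_g(\gamma)-\Phi_g(\gamma')=(P^+_\gamma-P^+_{\gamma'})gP^+_\gamma+P^+_{\gamma'}g(P^+_\gamma-P^+_{\gamma'}).
\]
If $\|\cdot\|_\bullet$ stands for the operator norm or for the trace norm, \eqref{eq:PP} shows that
\begin{equation}\label{eq:fiber}
\big\|(\Phi_g(\gamma)-\Phi_g(\gamma'))_\xi\big\|_\bullet\leq\frac\alpha{1-\kappa}\,v_{\gamma-\gamma'}(\xi)\,\|g_\xi\|_\bullet .
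\end{equation}
With \eqref{eq:vinfty}, this yields
\begin{equation}\label{eq:contr}
\nn{\Phi_g(\gamma)-\Phi_g(\gamma')}\leq\frac{\alpha\bar q}{1-\kappa}\|v_{\gamma-\gamma'}\|_\infty\leq L\nn{\gamma-\gamma'}.
\end{equation}
So $\Phi_g$ is a contraction. As $\Phi_g(\gamma)$ is $1$-Lipschitz in $g$, the fixed point is $(1-L)^{-1}$-Lipschitz in $g$.
\end{proof}

\section{Second-order bound on the energy}\label{sec:energy}
\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $g=\gamma_*+h$, $\gamma=\Theta(g)$ and $r=\gamma-g$. Since $0\leq g\leq F$, we have $\|g_\xi\|_{\gS_1}\leq C$ by \eqref{eq:rank}.

\medskip
\textbf{Estimate on $v_r$.} Let $\gamma_0=\gamma_*$, $\gamma_{n+1}=\Phi_g(\gamma_n)$ and $v_n=v_{\gamma_{n+1}-\gamma_n}$. Then $\gamma_1=g$, so that $v_0=v_h$ and $r=\sum_{n\geq1}(\gamma_{n+1}-\gamma_n)$ in $\gS_{1,1}\cap Y$. By \eqref{eq:fiber}, $\|\gamma_{n+2}-\gamma_{n+1}\|_{\gS_{1,p}}\leq C\|v_n\|_p$ for every $p$. The last two inequalities in \eqref{eq:young} then give
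\[
\|v_1\|_4\leq C\|v_h\|_2,\qquad \|v_2\|_\infty\leq C\|v_1\|_4.
\]
Moreover, $\|v_{n+1}\|_\infty\leq L\|v_n\|_\infty$ by \eqref{eq:vinfty} and the first inequality in \eqref{eq:contr}. Summing over $n$,
\begin{equation}\label{eq:vr}
\|v_r\|_2\leq\|v_1\|_4+(1-L)^{-1}\|v_2\|_\infty\leq C\|v_h\|_2.
\end{equation}

\textbf{Estimates in one fiber.} Fix $\xi$, and write $P=P^+_{\gamma_*,\xi}$, $P'=P^+_{\gamma,\xi}$ and $w=v_h(\xi)+v_r(\xi)$. As $\gamma-\gamma_*=h+r$, \eqref{eq:PP} gives $\|P'-P\|\leq Cw$. Let $u$ be a unit vector in the range of $F_\xi$, and set
\[
u'=P'u,\qquad u''=PP'u.
\]
By \eqref{eq:equiv}, $P$ and $P'$ are uniformly bounded on $H^1_\xi$. Hence, by \eqref{eq:rank}, the $H^1_\xi$ norms of $u$, $u'$ and $u''$ are at most $C$. Since $Pu=u$, we have $u'-u=(P'-P)u$ and $u''-u=-(P'-P)^2u$, so
\[
\|u'-u\|\leq Cw,\qquad\|u''-u\|\leq Cw^2.
\]
We claim that
\begin{equation}\label{eq:three}
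\langle u',Au'\rangle-\langle u,Au\rangle\leq Cw^2\qquad\text{for each }A\in\{-1,\ V_{2h+r,\xi},\ \D_{\gamma_*,\xi}-\nu\}.
\end{equation}
For $A=-1$, the left-hand side equals $\|u'-u\|^2$. For $A=V_{2h+r,\xi}$, it equals $\operatorname{Re}\langle u'-u,A(u'+u)\rangle$, and both vectors in this product have norm at most $Cw$. Finally, $A=\D_{\gamma_*,\xi}-\nu$ commutes with $P$ and is negative on $\ker P$. In this case the left-hand side is at most
\[
\langle u'',Au''\rangle-\langle u,Au\rangle=\operatorname{Re}\langle u''-u,A(u''+u)\rangle\leq Cw^2.
\]

\textbf{Conclusion.} Diagonalize $g_\xi=\sum_j\mu_j|u_j\rangle\langle u_j|$ in an orthonormal basis of the range of $F_\xi$. There are at most $C$ terms, $0\leq\mu_j\leq1$, and $\gamma_\xi=\sum_j\mu_j|u'_j\rangle\langle u'_j|$. In particular, $\gamma\in X$. By \eqref{eq:three}, $\Tr[Ar_\xi]\leq Cw^2$ for each of the three operators $A$. Integrating in $\xi$ and using \eqref{eq:vr}, we get
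\begin{equation}\label{eq:errors}
\max\Big\{-\tTr\,r,\ \ \tTr[V_{2h+r}\,r],\ \ \tTr[(\D_{\gamma_*}-\nu)r]\Big\}\leq C\|v_h\|_2^2.
\end{equation}
The first of these bounds is \eqref{eq:charge}. Since $h$ is admissible, $(\D_{\gamma_*}-\nu)h=0$, and \eqref{eq:quad} becomes
\[
\E(\gamma)-\E(\gamma_*)-\nu\,(\tTr\,\gamma-q)=\frac\alpha2\tTr[V_hh]+\frac\alpha2\tTr[V_{2h+r}\,r]+\tTr[(\D_{\gamma_*}-\nu)r].
\]
The other two bounds in \eqref{eq:errors} now give \eqref{eq:energy}.
\end{proof}

\appendix
\section{Inequalities for the mean-field potential}\label{app:V}
Since $|G_\ell(x)|\leq C/|x|$ on $Q_\ell$, the first bound in \eqref{eq:hardy} follows from Hardy's inequality. By translation invariance, it also holds for every translate of $G_\ell$.

\begin{proof}[Proof of Lemma \ref{lem:V}]
We use the splitting of $W_\ell^\infty$ from \cite{CLL,GL}. By \eqref{eq:GW}, for $\eta\in Q_\ell^*$,
\[
e^{i\eta\cdot x}W^\infty_\ell(\eta,x)=\frac{4\pi}{\ell^3|\eta|^2}+G_\ell(x)+f_\eta(x),\qquad
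f_\eta(x)=\frac{4\pi}{\ell^3}\sum_{p\neq0}\Big(\frac1{|p-\eta|^2}-\frac1{|p|^2}\Big)e^{ip\cdot x}.
\]
The first term produces the integral in \eqref{eq:split}. As $|p-\eta|\geq|p|/2$, the Fourier coefficients of $f_\eta$ are $O(|p|^{-3})$ uniformly in $\eta$, so their $\frac32$-th powers are summable. The Hausdorff--Young inequality gives $\|f_\eta\|_{L^3(Q_\ell)}\leq C$. Set $k_\eta(x)=e^{-i\eta\cdot x}(G_\ell+f_\eta)(x)$. By the bound on $G_\ell$ and the embedding $H^1_\xi\subset L^6(Q_\ell)$, we have $\|k_\eta(x-\cdot)\psi\|\leq C\|\psi\|_{H^1_\xi}$ for all $x$ and $\eta$. The Cauchy--Schwarz inequality in $y$ then yields
\[
\Big\|\int_{Q_\ell}k_\eta(\cdot-y)\,h_{\xi+\eta}(\cdot,y)\,\psi(y)\,dy\Big\|\leq C\|h_{\xi+\eta}\|_{\gS_2}\|\psi\|_{H^1_\xi}\leq C\|h_{\xi+\eta}\|_{\gS_1}\|\psi\|_{H^1_\xi}.
\]
Averaging in $\eta$ bounds the exchange part of $R_{h,\xi}$. For the direct part, Minkowski's inequality gives
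\[
\|(\rho_h*G_\ell)\psi\|\leq C_G\|\rho_h\|_{L^1(Q_\ell)}\|\psi\|_{H^1_\xi}\leq C_G\|h\|_{\gS_{1,1}}\|\psi\|_{H^1_\xi}.\qedhere
\]
\end{proof}

The constants in this proof depend only on $\ell$. The integral in \eqref{eq:split} has operator norm at most $C\|h\|_Y$, so the second bound in \eqref{eq:hardy} follows as well.

\section{The self-consistent equation}\label{app:scf}
We check that, under Assumption \ref{ass}, every minimizer $\gamma_*$ satisfies \eqref{eq:scf}. This is the standard linearization argument (see \cite{GL,Sere,CMPS}), carried out with $\Theta$. Let $P=P^+_{\gamma_*}$.

As in \eqref{eq:rank}, the projectors $\one_{[0,\mu]}(\D_{\gamma_*})$ belong to $X$. Their traces per cell tend to infinity with $\mu$, because the Heinz--Kato inequality gives $\D_{\gamma_*,\xi}\geq\D_\xi-\kappa|\D_\xi|$, which is positive on a subspace of infinite dimension. So there are $\nu>0$ and $\sigma\in[0,1]$ such that
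\[
g_0:=\one_{[0,\nu)}(\D_{\gamma_*})+\sigma\one_{\{\nu\}}(\D_{\gamma_*})
\]
satisfies $\tTr\,g_0=q$. Define $g_1$ in the same way, with $\tTr\,g_1=\bar q$. For $s,t\in[0,1]$, let
\[
g_s=(1-s)g_0+sg_1,\qquad g=(1-t)\gamma_*+tg_s,\qquad\gamma=\Theta(g),\qquad S=P^+_\gamma-P.
\]
The estimates below are uniform in $s$. Since $\Theta(\gamma_*)=\gamma_*$, Lemma \ref{lem:fix} and \eqref{eq:vinfty} give $\|v_{\gamma-\gamma_*}\|_\infty=O(t)$. Hence $S=O(t)$ on $L^2$, by \eqref{eq:PP}. The same is true on $H^{1/2}$. Indeed, inserting $\|A\psi\|\leq b\|D_2\psi\|$ directly into \eqref{eq:res} bounds that expression by $\frac b2\||D_1|^{-1/2}\phi\|\,\||D_2|^{1/2}\psi\|$, and $(1-\kappa)|\D_\xi|\leq|D_j|\leq(1+\kappa)|\D_\xi|$ by \eqref{eq:equiv}.

Thus $r=\gamma-g=Sg+gS+SgS$ is $O(t)$ in $X\cap Y$. Because $g=PgP$ and $PSP=-PS^2P$, the blocks $PrP$ and $(1-P)r(1-P)$ are $O(t^2)$ in $X$. With \eqref{eq:quad}, we find
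\[
\tTr\,\gamma=q+ts(\bar q-q)+O(t^2),\qquad \E(\gamma)=\E(\gamma_*)+t\,\tTr[\D_{\gamma_*}(g_s-\gamma_*)]+O(t^2).
\]
For small $t>0$, $\tTr\,\gamma$ is at most $q$ at $s=0$ and exceeds $q$ at $s=1$. So $\gamma\in\Gamma_q^+$ for some $s$, and this $s$ is $O(t)$. Using the minimality of $\gamma_*$ and letting $t\to0$, we obtain
\[
0\leq\tTr[(\D_{\gamma_*}-\nu)(g_0-\gamma_*)]=-\tTr\big[|\D_{\gamma_*}-\nu|\,\big(F_-(1-\gamma_*)F_-+F_+\gamma_*F_+\big)\big],
\]
where $F_-=\one_{[0,\nu)}(\D_{\gamma_*})$ and $F_+=\one_{(\nu,\infty)}(\D_{\gamma_*})$. As $0\leq\gamma_*\leq P$, this forces $\gamma_*F_-=F_-$ and $\gamma_*F_+=0$, which is \eqref{eq:scf}.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{BLLS} V. Bach, E. H. Lieb, M. Loss and J. P. Solovej, There are no unfilled shells in unrestricted Hartree--Fock theory, \emph{Phys. Rev. Lett.} 72 (1994), 2981--2983.
\bibitem{CLL} I. Catto, C. Le Bris and P.-L. Lions, On the thermodynamic limit for Hartree--Fock type models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 687--760.
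\bibitem{CM} I. Catto and L. Meng, Properties of periodic Dirac--Fock functional and minimizers, arXiv:2307.09088 (2023).
\bibitem{CMPS} I. Catto, L. Meng, \'E. Paturel and \'E. S\'er\'e, Existence of minimizers for the Dirac--Fock model of crystals, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2212.01142.
\bibitem{GL} M. Ghimenti and M. Lewin, Properties of periodic Hartree--Fock minimizers, \emph{Calc. Var. Partial Differential Equations} 35 (2009), 39--56.
\bibitem{HS} M. Huber and H. Siedentop, Solutions of the Dirac--Fock equations and the energy of the electron-positron field, \emph{Arch. Ration. Mech. Anal.} 184 (2007), 1--22.
\bibitem{Kato} T. Kato, Notes on some inequalities for linear operators, \emph{Math. Ann.} 125 (1952), 208--212.
\bibitem{Lieb} E. H. Lieb, Variational principle for many-fermion systems, \emph{Phys. Rev. Lett.} 46 (1981), 457--459.
\bibitem{Meng} L. Meng, A rigorous justification of the Mittleman's approach to the Dirac--Fock model, arXiv:2301.03431 (2023).
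\bibitem{Sere} \'E. S\'er\'e, A new definition of the Dirac--Fock ground state, arXiv:2211.10196 (2022).
\end{thebibliography}

\end{document}
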